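\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The sharp energy threshold for Chen's flow of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Chen's flow contracts a closed planar curve to a round point whenever its normalised bending energy $L\int k^2\,ds$ is less than that of the figure-eight elastica. This constant, approximately $112.44$, is optimal. Earlier convergence theorems apply only to curves sufficiently close to a circle, whose energy is $4\pi^2\approx39.48$. The main step is a non-perturbative inequality for closed curves of turning number one, which provides a barrier for the energy. Below the barrier the isoperimetric ratio is monotone, and this determines the asymptotic shape.
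\end{abstract}

\maketitle

\section{Introduction}

Bernard, Wheeler and Wheeler \cite{BWW} introduced Chen's flow $\partial_tf=-\Delta^2f$ as a parabolic counterpart to B.-Y.~Chen's conjecture that biharmonic submanifolds of Euclidean space are minimal. For closed immersed planar curves $\gamma:\S\times[0,T)\to\R^2$ the equation is
\begin{equation}\label{CF}\tag{CF}
\partial_t\gamma=-\gamma_{s^4}=-(k_{ss}-k^3)\nu+3kk_s\gamma_s\,,
\end{equation}
where $s$ is arclength, $\nu$ is the unit normal and $\gamma_{ss}=k\nu$. We call a maximal smooth solution a \emph{compact Chen flow}, and write $L$ for its length, $A$ for its signed area and $\omega$ for its turning number. The maximal time $T$ is always finite. The basic question is which curves survive until their length vanishes, and what shape they have at that moment.

The first answer is due to Cooper, Wheeler and Wheeler \cite[Theorem 1]{CWW}. They obtain contraction to a round point when
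\[
\SQ:=L^3\int_\gamma k_s^2+k^4\,ds
\]
is initially within a small constant $\varepsilon_1$ of its value on a circle. Their theorem is stated for all $\omega\ne0$, but Miura and Wheeler \cite{MW} observed that the argument is valid only for $|\omega|=1$. The same paper treats all of the flows with normal speed $-(k_{ss}+ck^3)$. For \eqref{CF} with $|\omega|=1$ it weakens the hypothesis to $\SR(0)\le4\pi^2+\varepsilon$, where
\[
\SR:=L\int_\gamma k^2\,ds
\]
and $\varepsilon>0$ is small and unspecified. To our knowledge this is the best result available.

There is a limit to how far such a condition can be relaxed. The figure-eight elastica has turning number zero, so its evolution can never become round. Its energy is
\[
\SR=c^*=112.4396\ldots\,,
\]
and M\"uller and Rupp \cite[Theorem 1.2]{MR} proved that every closed planar curve with $\SR<c^*$ is embedded (see also \cite{Miura}). We show that Chen's flow is well behaved all the way up to this limit.

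At such energies curves can be far from convex, and the nonlinear terms in $\SR'$ are as large as the dissipation. Our approach is to prove $\SR'<0$ on the single level set $\SR=\frac{57}5\pi^2=112.51\ldots$, just above $c^*$. Growth of $\SR$ would require a tall peak of curvature carrying most of the energy. We bound the contribution of a peak by the Modica--Mortola trick \cite{MM}. We then use the fact that the curve closes up to show that the opposite half of the curve retains too much energy for growth to occur. This leads to our main result.

\begin{thm}\label{TMmain}
Let $\gamma:\S\times[0,T)\to\R^2$ be a compact Chen flow with $|\omega|=1$ and
\[
\SR(0)\le\tfrac{57}{5}\pi^2\,.
\]
Then $\SR(t)\le\frac{57}5\pi^2$ for all $t$. As $t\nearrow T$, the length tends to zero and $\gamma(\S,t)$ converges to a point $\SO$. The rescaled curves
\[
\hat\gamma(\cdot,t)=(4T)^{-\frac14}e^t\big(\gamma(\cdot,T-Te^{-4t})-\SO\big)
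\]
converge exponentially fast, in the Hausdorff metric, to the unit circle centred at the origin. Moreover $|\hat k|-1$ and all of its arclength derivatives tend to zero uniformly and exponentially fast.
\end{thm}

Embedded curves have $|\omega|=1$, and $\omega$ is constant along the flow. Combining Theorem \ref{TMmain} with \cite{MR} therefore gives the following.

\begin{cor}
Every compact Chen flow with $\SR(0)<c^*$ satisfies the conclusions of Theorem \ref{TMmain}. This is false if the hypothesis is replaced by $\SR(0)\le c^*$.
\end{cor}

For comparison, Theorem \ref{TMmain} allows $\varepsilon=7.4\pi^2$ in the result of \cite{MW} for Chen's flow. When $|\omega|=1$, the H\"older and Wirtinger inequalities give $\SQ\ge16\pi^4(E^2+E-1)$ with $E=\SR/4\pi^2$, so it also allows $\varepsilon_1=143\pi^4$ in \cite{CWW}. The constant $c^*$ is optimal among all closed curves. We do not claim that $\frac{57}5\pi^2$ is optimal within the class $|\omega|=1$.

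No analogue of Theorem \ref{TMmain} holds for higher turning numbers. Miura and Wheeler \cite{MW} showed that $\SR$ may initially increase near a multiply-covered circle. An isoperimetric obstruction, in the spirit of Chou's for the curve diffusion flow \cite{Chou}, shows that convergence itself fails.

\begin{prop}\label{PRmulti}
Let $\omega\ge2$. Every $C^\infty$-neighbourhood of the $\omega$-fold circle contains a curve whose Chen flow has no sequence of rescalings converging in $C^1$ to an $\omega$-fold circle.
\end{prop}

Section \ref{sect:evo} collects the evolution equations and proves Proposition \ref{PRmulti}. Section \ref{sect:closed} derives two inequalities expressing that the curve is closed. The barrier is established in Section \ref{sect:est}, with one calculation deferred to the appendix. Section \ref{sect:asy} completes the proof of Theorem \ref{TMmain}. The barrier estimate uses explicit constants: decimals in inequalities are rounded in the safe direction, and decimals in identities and tables of values are rounded to the places shown.

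\section{Evolution equations and local existence}\label{sect:evo}

Smooth closed initial data generate a compact Chen flow \cite[Theorem 3]{CWW}. Along it (see \cite[Lemmas 4--6]{CWW}; the formula for $A'$ is the first variation of area)
\begin{gather*}
\partial_t\,ds=\big(kk_{ss}-k^4+3(kk_s)_s\big)ds\,,\qquad L'=-\int_\gamma k_s^2+k^4\,ds\,,\qquad A'=-\int_\gamma k^3\,ds\,,\\
\frac d{dt}\int_\gamma k^2\,ds=\int_\gamma-2k_{ss}^2-3k^2k_s^2+k^6\,ds\,.
\end{gather*}
We also use two consequences of the interpolation method of Dziuk, Kuwert and Sch\"atzle \cite{DKS}. For \eqref{CF}, see \cite[Theorem 9 and Section 4]{CWW} and \cite[Section 3.2]{MW}.

\begin{thm}\label{TMdks}
Along a compact Chen flow $\int_\gamma k^2\,ds\to\infty$ as $t\nearrow T$. For each $j\ge0$ there is a constant $c_j$ such that
\[
\frac d{dt}\int_\gamma k_{s^j}^2\,ds+\int_\gamma k_{s^{j+2}}^2\,ds\le c_j\Big(\int_\gamma k^2\,ds\Big)^{2j+5}\,.
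\]
\end{thm}

Let $\omega\ge1$ and $r=L/2\pi\omega$, and define a new time by $d\tau=r^{-4}dt$, $\tau(0)=0$. Angle brackets denote arclength averages computed on the normalised curve $\gamma/r$, so that $\av k=1$. Put
\begin{gather*}
E=\av{k^2}\,,\qquad Q=\av{k_s^2+k^4}\,,\qquad\alpha=\frac{4\pi\omega A}{L^2}\,,\\
S=\av{2k_{ss}^2+Ek_s^2}\,,\qquad N=\av{k^6-Ek^4-3k^2k_s^2}\,.
\end{gather*}
The evolution equations become
\begin{equation}\label{EQevo}
\frac{d\log r}{d\tau}=-Q\,,\qquad\frac{d\alpha}{d\tau}=2\big(\alpha Q-\av{k^3}\big)\,,\qquad\frac{dE}{d\tau}=N-S\,.
\end{equation}

\begin{proof}[Proof of Proposition \ref{PRmulti}]
Since $\av{k^4}\ge1$, we have $\av{k^3}\le\av{k^4}^{3/4}\le Q$. By \eqref{EQevo}, $\alpha$ increases whenever $\alpha>1$. The curve with support function $1+\varepsilon\cos(\vartheta/\omega)$, $0\le\vartheta\le2\pi\omega$, has $\alpha=1+\frac12\varepsilon^2(1-\omega^{-2})>1$. Along its flow $\alpha$ stays bounded away from $1$, which is its value on every $\omega$-fold circle.
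\end{proof}

\section{Estimates for closed curves}\label{sect:closed}

In this section and the next we consider a fixed smooth closed curve of length $2\pi$ and turning number one. Set $m=E-1$ and write
\[
k=1+\sum_{n\ge1}(a_n\cos ns+b_n\sin ns)\,,\qquad\sum_{n\ge1}(a_n^2+b_n^2)=2m\,.
\]
After a rotation the unit tangent is $e^{i\theta}$, where
\[
\theta=s+\phi\,,\qquad\phi=\sum_{n\ge1}\frac{a_n\sin ns-b_n\cos ns}n\,.
\]
Closedness means $\av{e^{i\theta}}=0$. Its first consequence is a rough bound on the lowest mode.

\begin{lem}\label{LMfirst}
If $m\le1.85$ then $\sqrt{a_1^2+b_1^2}\le\av{\phi^2}\le m/3.1$. In particular $\sqrt{a_1^2+b_1^2}\le0.597$ and $a_1^2+b_1^2\le0.357$.
\end{lem}

\begin{proof}
Let $u=\sqrt{a_1^2+b_1^2}$, so that $u\le\sqrt{2m}<2$. Closedness gives
\[
u=2|\av{e^{is}\phi}|=2\big|\av{e^{is}(e^{i\phi}-1-i\phi)}\big|\le\av{\phi^2}\le\frac m4+\frac38u^2\,.
\]
On $[0.6,2]$ we have $u-\frac38u^2\ge0.465>m/4$, so $u<0.6$. Hence $\av{\phi^2}\le m/4+0.225\av{\phi^2}$.
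\end{proof}

The second consequence is one-sided, but much more accurate near a peak of the curvature.

\begin{lem}\label{LMclosed}
If $K>1$ and $k\le K$, then
\[
4\sum_{n\ge1}\frac{a_n}{n^2}\le\frac{\pi^2}6\Big(1-\frac1K\Big)+\sum_{n\ge1}\frac{a_n^2+b_n^2}{n^2}-\frac2{K-1}\Big(\sum_{n\ge1}\frac{b_n}n\Big)^2\,.
\]
\end{lem}

\begin{proof}
The function $\cos x+x^2/\pi$ has minimum $\pi/4$, attained at $\pm\pi/2$. The weight $K-k$ is nonnegative and $\av{(K-k)e^{i\theta}}=0$. So, averaging over $[0,2\pi]$, for every $c\in\R$ we have
\[
\av{(K-k)(\theta-\pi-c)^2}\ge\frac{\pi^2}4(K-1)\,.
\]
Using $\av{(s-\pi)\sin ns}=-1/n$ and $k=\theta_s$, we compute
\[
\av{(\theta-\pi-c)^2}=\frac{\pi^2}3-2\sum\frac{a_n}{n^2}+\av{\phi^2}+c^2\,,\qquad
\av{k(\theta-\pi-c)^2}=\frac{\pi^2}3+(\phi(0)-c)^2\,.
\]
Choose $c=-\phi(0)/(K-1)$ and multiply by $2/K$.
\end{proof}

\section{The fundamental estimate}\label{sect:est}

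The purpose of this section is to prove the following.

\begin{prop}\label{PRkey}
A closed curve of length $2\pi$ and turning number one with $E=2.85$ satisfies $N<S$.
\end{prop}

Fix $E=2.85$. Then
\[
S=\sum_{n\ge1}\sigma_n(a_n^2+b_n^2)\,,\qquad\sigma_n=n^4+1.425n^2\,,\qquad\sum_{n\ge1}(a_n^2+b_n^2)=3.7\,.
\]
Let $K=\max|k|$, and choose the origin of arclength so that $|k(0)|=K$. Put $p=k^2$, $P=K^2$ and $\lambda=\lambda_P=P(P-E)$. As $k$ is not constant, $P>E$. For $0\le q\le p\le P$ define
\[
W_{P,q}(p)=(p-q)(P-p)(P+p+q-E)\,,\qquad\Psi_{P,q}(p)=\int_q^p\sqrt{3W_{P,q}}\,,\qquad J_{P,q}=2\Psi_{P,q}(P)\,.
\]
We abbreviate $W=W_{P,0}$, $\Psi=\Psi_{P,0}$ and $J=J_{P,0}$. These definitions are arranged so that
\begin{gather}
k^6-Ek^4-3k^2k_s^2=\lambda p-\tfrac34p_s^2-W(p)\,,\label{EQN}\\
\tfrac34p_s^2+W_{P,q}(p)\ge|\partial_s\Psi_{P,q}(p)|\,.\label{EQmm}
\end{gather}
Inequality \eqref{EQmm} is the Modica--Mortola trick. It charges $J/2$ for each passage of $p$ between $P$ and $0$. Since $p$ need not reach $0$, we must compare $J$ with $J_{P,q}$. Set
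\begin{gather*}
B=\tfrac32P-E\,,\qquad\beta=\frac{3P}{2B}\,,\qquad\bar J=1.361P^2\sqrt B\,,\qquad\Gamma=\frac{\bar J}{\lambda K}\,,\\
\bar N(K)=2.85\lambda-0.2631K^5+0.2675K^3\,.
\end{gather*}
Both $\beta$ and $\Gamma$ are decreasing functions of $K$, and $\beta>1$.

\begin{lem}\label{LMJ}
For every $P>E$ we have $6.27\lambda\le J\le\bar J$. If $K\ge2.8$ then $E\lambda-J/2\pi\le\bar N(K)$. If $P\ge6.6$, $x=q/P$ and $R=(1-x)(1+\beta x)^{1/4}$, then
\begin{gather}
J_{P,q}\ge JR^2\,,\qquad W(p)-W_{P,q}(p)\ge\lambda(x+\beta x^2)(P-p)\,,\label{EQvalley}\\
0\le1-R\le\big(1-\tfrac\beta4\big)x+0.4\beta x^2\,,\qquad1-R^2\le\tfrac32(x+\beta x^2)\,.\label{EQR}
\end{gather}
\end{lem}

\begin{proof}
With $B_q=B+\frac32q$, an affine substitution gives
\[
J_{P,q}=\frac{\sqrt3\pi}4(P-q)^2\sqrt{B_q}\;f\Big(\frac{P-q}{2B_q}\Big)\,,\qquad f(u)=\frac2\pi\int_{-1}^1\sqrt{1-z^2}\sqrt{1+uz}\,dz\,.
\]
By the binomial series $f$ decreases on $[0,1]$, and $1-u^2/32-u^4/47\le f(u)\le1$. This gives $J\le\bar J$ and $J_{P,q}\ge JR^2$.

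Write $P=Ey$. Then $J/\lambda=\frac{\sqrt3\pi}4f\big(\frac y{3y-2}\big)\sqrt{Eh(y)}$, where $h(y)=y^2(1.5y-1)/(y-1)^2$. For $y\ge1.7$ we have $f\ge0.9886$ and $h\ge7.636$, the minimum of $h$ being at $y=(9+\sqrt{33})/6$. For $y\le1.7$ we have $f\ge0.947$ and $h\ge9.14$. In both cases $J\ge6.27\lambda$.

For $K\ge2.8$ we have $f\ge0.993$ and $\sqrt B\ge1.2247K-1.245/K$. Thus $J\ge1.35P^2\sqrt B$ and $J/2\pi\ge0.2631K^5-0.2675K^3$.

The second part of \eqref{EQvalley} follows from $W-W_{P,q}=q(P+q-E)(P-p)$ and $P^2\ge\beta\lambda$. Finally $1<\beta<1.41$ for $P\ge6.6$, so \eqref{EQR} follows from $1+\frac u4-\frac3{32}u^2\le(1+u)^{1/4}\le1+\frac u4$.
\end{proof}

This already settles two cases.

\begin{lem}\label{LMeasy}
If $K\le2.8$, or if $k(0)=-K$, then $N<S$.
\end{lem}

\begin{proof}
Lemma \ref{LMfirst} gives $S\ge3.7\sigma_2-0.357(\sigma_2-\sigma_1)>73.4$. If $P\le6.6$ then $N\le E\lambda<71$ by \eqref{EQN}, so assume $P\ge6.6$. Taking $q=\min p$ in \eqref{EQmm}--\eqref{EQR}, we find
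\[
\int_\gamma\tfrac34p_s^2+W(p)\,ds\ge JR^2+2\pi(P-E)\lambda(x+\beta x^2)\ge J\,,
\]
because $\frac32J/\lambda\le\frac32\Gamma K\le3.75K\le2\pi(P-E)$. Hence $N\le E\lambda-J/2\pi\le1.853\lambda$, which is less than $73$ when $K\le2.8$.

Now let $k(0)=-K$ and $K\ge2.8$. Then $\sum a_n=-K-1$. Since $\sum_{n\ge1}(\sigma_n+160)^{-1}<0.021$, the Cauchy--Schwarz inequality gives $S\ge47.6(K+1)^2-592$. On $[2.8,4.8]$ this exceeds $1.853\lambda$, the difference being concave and positive at both endpoints. For $K\ge4.8$ it exceeds $43.4K^2$, while the cubic $\bar N(K)/K^2$ is at most $43.4$ for $K>0$.
\end{proof}

From now on $k(0)=K\ge2.8$. We summarise the higher modes by
\[
\Sigma=\sum_{n\ge3}a_n=K-1-a_1-a_2\,,\qquad\rho_a^2=\sum_{n\ge3}\sigma_na_n^2-56.5\Sigma^2\,,\qquad\rho_b^2=\sum_{n\ge3}\sigma_nb_n^2\,,
\]
with $\rho_a,\rho_b\ge0$. Let $H=[\frac\pi2,\frac{3\pi}2]$ be the half of the curve opposite the peak, and put
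\[
M=\int_Hk^2\,ds\,,\qquad X=-\int_Hk\cos s\,ds\,,\qquad Y=\int_Hk\sin s\,ds\,.
\]
Bessel's inequality gives $M\ge\frac2\pi(X^2+Y^2)$.

\begin{lem}\label{LMtail}
The quantity $\rho_a$ is well defined, and with all sums taken over $n\ge3$ we have
\begin{align*}
\Big|\sum\frac{4a_n}{n^2}-0.341\Sigma\Big|&\le0.0182\rho_a\,,&
\Big|X-2+\frac\pi2a_1-\frac23a_2+\frac\Sigma{40}\Big|&\le0.0075\rho_a\,,\\
\Big|\sum\frac{\sin(n\pi/2)}na_n+0.186\Sigma\Big|&\le0.0254\rho_a\,,&
|a_3-0.603\Sigma|&\le0.0651\rho_a\,,\\
\Big(\sum\frac{b_n}n\Big)^2&\le0.00151\rho_b^2\,,&
\Big(Y-\frac\pi2b_1+\frac43b_2\Big)^2&\le0.00113\rho_b^2\,,\\
\Big|\sum\frac{1-\cos(n\pi/2)}nb_n\Big|&\le0.0367\rho_b\,,&
\sum\frac{a_n^2+b_n^2}{n^2}&\le0.067\Sigma^2+0.0012(\rho_a^2+\rho_b^2)\,.
\end{align*}
\end{lem}

\begin{proof}
Put $x_n=2(-1)^{n/2+1}/(n^2-1)$ for even $n$ and $x_n=0$ for odd $n$. Then
\[
X=2-\frac\pi2a_1+\sum_{n\ge2}x_na_n\,,\qquad Y=\frac\pi2b_1-\sum_{n\ge2}nx_nb_n\,.
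\]
The three estimates involving only the $b_n$ follow directly from the Cauchy--Schwarz inequality. The last estimate follows from $n^2\sigma_n>844.4$.

For the other four, let $G=\sum_{n\ge3}\sigma_n^{-1}=0.0176773$ and write $a_n=\Sigma/(G\sigma_n)+w_n$. Then $\sum w_n=0$ and
\[
\rho_a^2=(G^{-1}-56.5)\Sigma^2+\sum\sigma_nw_n^2\,,\qquad G^{-1}-56.5>\tfrac1{15}\,.
\]
Given a sequence $c_n$, set $\bar c=G^{-1}\sum c_n/\sigma_n$ and $v=\sum(c_n-\bar c)^2/\sigma_n$. For any $c\in\R$ we obtain
\[
\Big(\sum c_na_n-c\Sigma\Big)^2\le\big(v+15(\bar c-c)^2\big)\rho_a^2\,.
\]
It remains to insert the following values.
\[
\begin{array}{c|cccc}
c_n&4/n^2&x_n&\sin(n\pi/2)/n&\delta_{3n}\\\hline
\bar c&0.34076&-0.02500&-0.18642&0.60293\\
v\le&0.0003292&0.0000555&0.0006416&0.004233
\end{array}\qedhere
\]
\end{proof}

The next lemma shows that energy in $H$, up to the amount $6.27$, does not contribute to $N$. It reduces the problem to one that is quadratic in the Fourier coefficients. Let $\epsilon(K)$ equal $2.8$ on $[2.8,3)$, $1$ on $[3,3.5)$, and $0$ on $[3.5,\infty)$.

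\begin{lem}\label{LMreduce}
We have
\[
S-N\ge21.7a_2^2+56.5\Sigma^2+0.65(\rho_a^2+\rho_b^2)+\frac\lambda{2\pi}\min\{M,6.27\}-\bar N(K)-\epsilon(K)\,.
\]
If $K\ge4.4$, the coefficient $0.65$ may be replaced by $1$.
\end{lem}

\begin{proof}
Let $p_\pm=p(\pm\frac\pi2)$, $I_+=[0,\frac\pi2]$ and $I_-=[-\frac\pi2,0]$. We first claim that
\begin{equation}\label{EQfar}
\int_Hk^6-Ek^4-3k^2k_s^2\,ds\le\lambda(M-6.27)_++\Psi(p_+)+\Psi(p_-)\,.
\end{equation}
Let $P'=\max_Hp$. If $P'\le E$ the integrand is nonpositive. Otherwise \eqref{EQN} and \eqref{EQmm}, with $P'$ in place of $P$, bound the integral by
\[
\lambda_{P'}M-J_{P',0}+\Psi_{P',0}(p_+)+\Psi_{P',0}(p_-)\,.
\]
Since $J_{P',0}\ge6.27\lambda_{P'}$, $\lambda_{P'}\le\lambda$ and $\Psi_{P',0}\le\Psi$, the claim follows.

On $I_\pm$ the function $p$ passes from $P$ to its minimum $q=xP$, and then to $p_\pm$. As $\Psi-\Psi_{P,q}$ is nondecreasing on $[q,P]$, \eqref{EQmm} gives
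\[
\int_{I_\pm}\tfrac34p_s^2+W_{P,q}(p)\,ds\ge\Psi_{P,q}(P)+\Psi_{P,q}(p_\pm)\ge\tfrac12J+\Psi(p_\pm)-(J-J_{P,q})\,.
\]
By \eqref{EQvalley}, therefore,
\[
\int_{I_\pm}\tfrac34p_s^2+W(p)\,ds\ge\tfrac12J+\Psi(p_\pm)-D_\pm\,,\qquad
D_\pm:=\bar J(1-R^2)-\lambda(x+\beta x^2)\int_{I_\pm}(P-p)\,ds\,.
\]
Combine this with \eqref{EQN} and \eqref{EQfar}. The boundary terms cancel, leaving
\begin{equation}\label{EQND}
N\le\bar N(K)-\frac\lambda{2\pi}\min\{M,6.27\}+\frac{D_++D_-}{2\pi}\,.
\end{equation}
Since $S\ge21.7(a_2^2+b_2^2)+56.5\Sigma^2+\rho_a^2+\rho_b^2$, it remains to estimate $D_\pm$.

If $K\ge4.4$ then $\Gamma\le1.86$, so $\int_{I_\pm}(P-p)\,ds\ge\frac\pi2K^2-2\pi E\ge\frac32\Gamma K$. By \eqref{EQR}, $D_\pm\le0$ and we are done.

Let $K\le4.4$. By Lemma \ref{LMtail},
\[
\int_{I_\pm}(k-1)\,ds\le a_1\pm b_1\pm b_2-0.186\Sigma+z\,,\qquad z:=0.0254\rho_a+0.0367\rho_b\,.
\]
Substitute $\Sigma=K-1-a_1-a_2$. Lemma \ref{LMfirst} and $a_1^2+b_1^2+a_2^2\le3.7$ give $1.186a_1\pm b_1+0.186a_2\le1.27$. As $k\le K$, we conclude that
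\[
\int_{I_\pm}(K-k)\,ds\ge\Theta(1-v_\pm)\,,\qquad\Theta:=1.756K-3.026\,,\qquad v_\pm:=\min\Big\{1,\frac{(z\pm b_2)_+}\Theta\Big\}\,.
\]
Put $y=\sqrt x$, $\delta=\Theta/\Gamma$ and $\kappa=\bar J/(2\pi\Theta^2)$. The function $\delta$ increases with $K$. So does $\kappa$, because $K\kappa'/\kappa=4+\beta-3.512K/\Theta>0$ for $K\ge2.8$. Evaluating at endpoints gives
\[
\begin{array}{c|cccc}
K&\kappa\le&\Gamma\le&\beta\ge&\delta\ge\\\hline
{[2.8,3]}&11.4&2.28&1.267&0.829\\
{[3,3.5]}&13.2&2.17&1.183&1.034\\
{[3.5,4.4]}&19&2&1&1.56
\end{array}
\]
If $x=0$ then $D_\pm=0$. Otherwise $k\ge Ky>0$ on $I_\pm$, so $P-p\ge K(1+y)(K-k)$ there. With $\zeta=\delta(y^2+\beta y^4)(1+y)$, in either case
\[
D_\pm/\bar J\le1-\zeta(1-v_\pm)-R^2\le v_\pm^2+\big(1-\tfrac\zeta2\big)_+^2-R^2\le v_\pm^2+2\big(1-\tfrac\zeta2-R\big)_+\,.
\]
Using \eqref{EQR} and $\delta\ge0.8$, we have
\[
2\big(1-\tfrac\zeta2-R\big)\le\big(2-\tfrac\beta2-\delta\big)y^2-\delta y^3\le\frac4{27\delta^2}\big(2-\tfrac\beta2-\delta\big)_+^3\,.
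\]
Summing over both signs,
\[
\frac{D_++D_-}{2\pi}\le\kappa\big((|b_2|+z)^2+z^2\big)+\frac8{27}\kappa\Gamma^2\big(2-\tfrac\beta2-\delta\big)_+^3\,.
\]
By the table the last term is at most $\epsilon(K)$. The first is at most $21.7b_2^2+172z^2\le21.7b_2^2+0.35(\rho_a^2+\rho_b^2)$. Inserting these bounds into \eqref{EQND} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PRkey}]
We show that the right-hand side in Lemma \ref{LMreduce} is positive. First we extract a linear inequality from Lemma \ref{LMclosed}. Discard its last term, and note that
\[
\sum_{n\ge1}\frac{a_n^2+b_n^2}{n^2}\le\frac{3.7}4+\frac34(a_1^2+b_1^2)-\frac5{36}a_3^2\le1.193-\frac5{36}(2a_3-1)\,.
\]
With Lemma \ref{LMtail} this yields
\begin{equation}\label{EQlin}
4a_1+a_2+0.5085\Sigma\le2.977-\frac{1.645}K+0.0363\rho_a\,.
\end{equation}

\emph{Case 1: $M\ge6.27$.} Write $\eta=K-3.5$. Eliminating $a_1=K-1-a_2-\Sigma$ from \eqref{EQlin} gives
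\[
0.75|a_2|+0.873|\Sigma|+0.0091\rho_a\ge K-1.745+\frac{0.411}K\ge1.872+0.9664\eta\,.
\]
By the Cauchy--Schwarz inequality, $21.7a_2^2+56.5\Sigma^2+0.65\rho_a^2\ge25.29(1.872+0.9664\eta)^2$. Hence
\begin{align*}
S-N+\epsilon(K)&\ge25.29(1.872+0.9664\eta)^2+0.9979\lambda-\bar N(K)\\
&=2.073-1.605\eta+2.764\eta^2+6.033\eta^3+2.752\eta^4+0.263\eta^5\,.
\end{align*}
For $\eta\ge0$ the first three terms sum to more than $1.8$. For $-0.7\le\eta\le0$ the polynomial is at least $2.07+1.6|\eta|-0.21\eta^2$, which exceeds $2$, and exceeds $2.8$ when $\eta\le-0.5$. Thus $S>N$.

\emph{Case 2: $M<6.27$ and $K\ge4.5$.} Lemma \ref{LMtail} gives
\[
K+0.1\le a_1+a_2+\Sigma+0.55\Big(X+\frac\pi2a_1-\frac23a_2+\frac\Sigma{40}+0.0075\rho_a\Big)\,.
\]
Bounding $a_1$ by \eqref{EQlin}, we obtain
\[
V:=K-1.288+\frac{0.766}K\le0.1674|a_2|+0.7768|\Sigma|+0.0211\rho_a+0.55X\,.
\]
Since $\frac\lambda{2\pi}M\ge\frac\lambda{\pi^2}X^2$, Lemma \ref{LMreduce} and the Cauchy--Schwarz inequality give
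\[
S-N\ge\frac{\lambda V^2}{0.01242\lambda+2.99}-\bar N(K)\,.
\]
Let $y=K-4.5$. The function $V$ is convex and $\bar N/\lambda=2.85-0.2631K-0.482335K/(K^2-E)$ is concave. Taking tangent lines, $V\ge3.382+0.962y$ and $\bar N/\lambda\le1.5414-0.2262y$. Therefore
\[
V^2-(0.01242\lambda+2.99)\frac{\bar N}\lambda\ge0.08+y\,(1.68-0.4y-0.012y^2+0.031y^3)\,.
\]
The cubic in brackets exceeds $1$ for $y\ge0$, so $S>N$.

\emph{Case 3: $M<6.27$ and $K\le4.5$.} Let $g=\lambda/10$ and $\tilde X=2-\frac\pi2a_1+\frac23a_2-\frac1{40}\Sigma$. As $\lambda\le353$, Lemma \ref{LMtail} implies $\frac\lambda{\pi^2}X^2+0.16\rho_a^2\ge g\tilde X^2$. By Lemma \ref{LMreduce} it suffices to prove
\begin{equation}\label{EQmid}
21.7a_2^2+56.5\Sigma^2+g(\tilde X^2+Y^2)+0.49\rho_a^2+0.65\rho_b^2>\bar N(K)+\epsilon(K)\,.
\end{equation}
This needs the full strength of Lemma \ref{LMclosed}, and is done in Appendix \ref{app}.
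\end{proof}

\section{Contraction to a point and asymptotic behaviour}\label{sect:asy}

Let $\gamma$ be as in Theorem \ref{TMmain}, oriented so that $\omega=1$. Then $E=\SR/4\pi^2$, and the hypothesis reads $E(0)\le2.85$.

\begin{prop}\label{PRbounds}
We have $E\le2.85$ on $[0,T)$. The averages $\av{k_{s^j}^2}$ are bounded for every $j$. As $t\nearrow T$, we have $r\to0$ and $\tau\to\infty$.
\end{prop}

\begin{proof}
By \eqref{EQevo} and Proposition \ref{PRkey}, $dE/d\tau<0$ whenever $E=2.85$. This gives the first claim. For $j\ge1$, Theorem \ref{TMdks}, the monotonicity of $r$ and Wirtinger's inequality give
\[
\frac d{d\tau}\av{k_{s^j}^2}\le-\av{k_{s^{j+2}}^2}+C_j\le-\av{k_{s^j}^2}+C_j\,,
\]
which gives the second. Since $\int_\gamma k^2\,ds=2\pi E/r$ tends to infinity, $r\to0$. As $Q$ is bounded, \eqref{EQevo} then forces $\tau\to\infty$.
\end{proof}

To identify the limit we use the isoperimetric ratio, as Gage did for curve shortening \cite{Gage}. We express it through the Fourier coefficients of the tangent, following the Hurwitz-type method of \cite{AMWW}.

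\begin{lem}\label{LMiso}
If a closed curve with $\omega=1$ has $m=E-1\le1.85$, then
\[
0\le1-\alpha\le0.41m\qquad\text{and}\qquad\alpha Q-\av{k^3}\ge\frac m5\,.
\]
\end{lem}

\begin{proof}
Normalise $L=2\pi$ and write $e^{i\theta}=\sum_{n\ne0}c_ne^{ins}$. Then
\[
\sum|c_n|^2=1\,,\quad\sum(n-1)|c_n|^2=0\,,\quad\sum(n-1)^2|c_n|^2=m\,,\quad\sum\frac{|c_n|^2}n=\alpha\,.
\]
In particular $\alpha\le1$. For every integer $n\ne0$,
\[
\frac1n-\frac{n-1}3+\frac{(n-1)^2}{12}=\frac{(n+1)(n-3)(n-4)}{12n}\ge0\,,
\]
with value $1$ at $n=1$. Hence $\alpha\ge|c_1|^2-m/12$. By Lemma \ref{LMfirst}, $|c_1|\ge\av{\cos\phi}\ge1-m/6.2$, so
\[
\alpha\ge1-0.41m+0.026m^2\ge0.33\,.
\]
The same lemma gives $\av{k_s^2}\ge4m-\frac32(a_1^2+b_1^2)\ge3.7m$. We may assume $m>0$. Let $d=\av{k^3}-E=\av{(k^2-E)(k-1)}$. The Cauchy--Schwarz inequality gives $\av{k^4}\ge E^2+d^2/m$. Minimising over $d$, we find
\[
\alpha Q-\av{k^3}\ge\alpha(E^2+3.7m)-E-\frac m{4\alpha}\ge m\,(3.53-1.311m-0.2618m^2)\ge\frac m5\,.\qedhere
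\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMmain}]
By \eqref{EQevo} and Lemma \ref{LMiso},
\[
\frac d{d\tau}(1-\alpha)\le-\frac25m\le-0.9(1-\alpha)\,.
\]
Thus $1-\alpha$ and $\int_\tau^\infty m$ decay exponentially. By Proposition \ref{PRbounds} the derivative $dm/d\tau=N-S$ is bounded, so $m$ also decays exponentially. Interpolating with the bounds on higher derivatives, we see that on $\gamma/r$ the function $k-1$ and each of its arclength derivatives is $O(e^{-c\tau})$. Here and below $c>0$ may change from line to line.

In particular $Q=1+O(e^{-c\tau})$. Since $(r^4)'=-4Q$ and $r\to0$, we obtain
\begin{equation}\label{EQscale}
\frac{r^4}{4(T-t)}=1+O(e^{-c\tau})\,,\qquad\log r=-\tau+O(1)\,.
\end{equation}
So $\tau$ differs by a bounded amount from the time variable of $\hat\gamma$.

Let $\bar\gamma=\frac1L\int_\gamma\gamma\,ds$. We have $\int_\gamma\partial_t\gamma\,ds=0$ and $\partial_t\,ds=\psi\,ds$, where $r^4\psi=-1+O(e^{-c\tau})$. Therefore
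\[
\Big|\frac{d\bar\gamma}{d\tau}\Big|=\Big|\frac1L\int_\gamma(\gamma-\bar\gamma)(r^4\psi+1)\,ds\Big|\le Cre^{-c\tau}\,.
\]
It follows that $\bar\gamma$ converges to a point $\SO$, with $|\bar\gamma-\SO|\le Cre^{-c\tau}$. As $L\to0$, the whole curve converges to $\SO$.

The curve $(\gamma-\bar\gamma)/r$ has length $2\pi$, centre of mass at the origin and curvature $1+O(e^{-c\tau})$. It is therefore within Hausdorff distance $O(e^{-c\tau})$ of the unit circle. By \eqref{EQscale}, $\hat\gamma$ differs from it by a translation of size $O(e^{-c\tau})$ and a dilation by a factor $1+O(e^{-c\tau})$. This proves the remaining claims.
\end{proof}

\appendix

\section{Calculations for the intermediate range}\label{app}

We prove \eqref{EQmid} for $2.8\le K\le4.5$. If $a_1\le0$ the inequality follows by minimising a quadratic. If $a_1>0$, Lemma \ref{LMclosed} shows that the resulting loss is paid for by the deviation from the minimiser.

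\subsection*{The minimiser}
Regard $F=21.7a_2^2+56.5\Sigma^2+g\tilde X^2$ as a function of $(a_1,a_2)$, with $\Sigma=K-1-a_1-a_2$. On the line $a_1=0$ let its minimum be $F_*$, attained at $a_2=a_*$. Put $\Sigma_*=K-1-a_*$ and
\[
X_0=2+0.474734(K-1)\,,\qquad c_0=\frac{(83/120)^2}{78.2}=0.00611768\,,\qquad Z=\frac{gX_0}{1+c_0g}\,.
\]
Then
\[
a_*=0.722506(K-1)-0.00884484Z\,,\qquad F_*=15.67839(K-1)^2+ZX_0\,.
\]
With $\xi=a_2-a_*$ and $\chi=\frac{83}{120}\xi-(\frac\pi2-\frac1{40})a_1$, the left-hand side of \eqref{EQmid} equals
\begin{equation}\label{EQexp}
F_*-\Lambda a_1+\mathcal H+g(\chi^2+Y^2)\,,
\end{equation}
where
\[
\Lambda=31.3568(K-1)+4.09106Z\,,\qquad\mathcal H=21.7\xi^2+56.5(\xi+a_1)^2+0.49\rho_a^2+0.65\rho_b^2\,.
\]
Use $ZX_0\ge g\big(6X_0-9(1+c_0g)\big)$ and expand in $\eta=K-3.5\in[-0.7,1]$. This gives
\begin{align}
F_*-\bar N(K)&\ge5.771+1.017\eta+17.390\eta^2+12.790\eta^3\notag\\
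&\qquad+\eta^4(1.543-0.708\eta-0.186\eta^2-0.015\eta^3-0.001\eta^4)-0.005\notag\\
&\ge5.7+\eta+17.3\eta^2+12.8\eta^3\,,\label{EQmargin}
\end{align}
where the term $-0.005$ accounts for rounding. The last expression exceeds $5.6>\epsilon(K)$, so \eqref{EQmid} holds when $a_1\le0$. Assume from now on that $0<a_1\le0.597$.

\subsection*{The closedness inequality}
Define
\[
\varphi(K,u)=1.645\Big(1-\frac1K\Big)-u+\frac{u^2}4-0.341(K-1-u)+0.067(K-1-u)^2\,,
\]
and put $\varphi_*=\varphi(K,a_*)$ and $l=\partial_u\varphi(K,a_*)=\frac12a_*-0.659-0.134\Sigma_*$. Lemmas \ref{LMclosed} and \ref{LMtail} say that $\SC_a+\SC_b\ge0$, where
\begin{align*}
\SC_a&=\varphi_*+l\xi-(3.659+0.134\Sigma_*)a_1+a_1^2+\tfrac14\xi^2+0.067(\xi+a_1)^2+0.0182\rho_a+0.0012\rho_a^2\,,\\
\SC_b&=b_1^2+\tfrac14b_2^2+0.0012\rho_b^2-\frac2{K-1}\Big(\sum_{n\ge1}\frac{b_n}n\Big)^2\,.
\end{align*}
We divide $[2.8,4.5]$ into four intervals $[K_-,K_+]$ at the following nodes.
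\[
\begin{array}{c|ccccc}
K&2.8&3.4&3.7&4.1&4.5\\\hline
a_*&1.20405&1.47066&1.55586&1.60965&1.59001\\
l&-0.1368&-0.0482&-0.0344&-0.0539&-0.1199\\
\varphi_*&0.03646&-0.02781&-0.05273&-0.07752&-0.08542\\
\Lambda&101.06&197.07&267.32&388.66&543.96\\
\Lambda/g&25.83&19.57&18.01&16.56&15.44
\end{array}
\]
These values control the functions between the nodes, as follows.

Since $g''=1.2K^2-0.57\ge2c_0(g')^2$, the function $g/(1+c_0g)$ is convex and increasing, and hence so is $Z$. Thus $\Lambda$ and $\Sigma_*$ are convex and increasing, while $a_*$ and $l$ are concave. In particular $\Sigma_*\ge0.595$. Comparing $l$ with the extensions of its chords gives $-0.137\le l\le0$.

The quotient $\Lambda/g$ is decreasing. Indeed $31.3568(K-1)/g$ is convex with derivative less than $-2.1$ at $K=4.5$, whereas $4.09106Z/g$ has derivative less than $1.95$.

Finally, $\varphi_*(K)\le\varphi_*(K_-)$ on each interval. To see this, note that $\varphi$ is convex in $u$ and $l\le0$, so replacing $a_*$ by its chord does not decrease $\varphi_*$. Replace also $1-1/K$ by its tangent line at $K_-$. The result is a convex quadratic majorant of $\varphi_*$, with endpoint values
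\[
\varphi_*(K_-)\qquad\text{and}\qquad\varphi_*(K_+)+\frac{1.645(K_+-K_-)^2}{K_-^2K_+}\,.
\]
By the table the first is the larger.

\subsection*{Completing the squares}
Let $\mu=\Lambda/3.4$. On each interval we have $\mu\le\mu_0$ and $g/\mu\ge g_0$, with $\mu_0$ and $g_0$ as in Table \ref{tab}. We claim that
\begin{equation}\label{EQclaim}
\SC_a+\SC_b+3.4a_1\le C+\frac{\mathcal H}{\mu_0}+g_0(\chi^2+Y^2)\,,
\end{equation}
where $C\ge\varphi_*(K_-)+e_1+e_2+e_3$. The three error terms are defined below.

\begin{table}[ht]
\begin{tabular}{lcccc}
\toprule
$K$&$[2.8,3.4]$&$[3.4,3.7]$&$[3.7,4.1]$&$[4.1,4.5]$\\
\midrule
$\mu_0$&$58$&$79$&$115$&$160$\\
$g_0$&$0.130$&$0.173$&$0.188$&$0.205$\\
$h_{11}$&$1.0935$&$0.7556$&$0.4529$&$0.2698$\\
$h_{12}$&$0.7681$&$0.4632$&$0.2233$&$0.0669$\\
$h_{22}$&$0.2178$&$0.0616$&$-0.1265$&$-0.2240$\\
$e_1\le$&$0.0043$&$0.0063$&$0.0104$&$0.0174$\\
$e_2\le$&$0.0115$&$0.0166$&$0.0271$&$0.0445$\\
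$u_0$&$0.688$&$0.585$&$0.472$&$0.380$\\
$v_0$&$0.125$&$0.161$&$0.167$&$0.170$\\
$w_0$&$0.0505$&$0.0288$&$0.1945$&$0.3879$\\
$e_3\le$&$0.0181$&$0.0103$&$0.0695$&$0.1385$\\
$C$&$0.071$&$0.006$&$0.055$&$0.123$\\
\bottomrule
\end{tabular}
\medskip
\caption{Constants for \eqref{EQclaim}.}\label{tab}
\end{table}

For the terms in $\xi$ and $a_1$, write
\[
\frac{21.7\xi^2+56.5(\xi+a_1)^2}{\mu_0}+g_0\chi^2-a_1^2-\frac{\xi^2}4-0.067(\xi+a_1)^2=h_{11}\xi^2+2h_{12}\xi a_1+h_{22}a_1^2\,.
\]
The coefficient of $a_1$ in $\SC_a+3.4a_1$ is at most $-0.338$. Maximising over $\xi$, we find
\[
l\xi-0.338a_1-h_{11}\xi^2-2h_{12}\xi a_1-h_{22}a_1^2\le\frac{(0.0685+h_{12}a_1)^2}{h_{11}}-h_{22}a_1^2-0.338a_1\le\frac{0.0685^2}{h_{11}}=:e_1\,.
\]
The last step uses $0<a_1\le0.597$ and the fact that, in every column,
\[
0.137\frac{h_{12}}{h_{11}}+0.597\Big(\frac{h_{12}^2}{h_{11}}-h_{22}\Big)<0.29\,.
\]

For the terms in $\rho_a$ we have
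\[
0.0182\rho_a-\Big(\frac{0.49}{\mu_0}-0.0012\Big)\rho_a^2\le\frac{0.0091^2}{0.49/\mu_0-0.0012}=:e_2\,.
\]

For the terms in the $b_n$, put $\vartheta=0.65/\mu_0-0.0012$. The tabulated $u_0$ and $v_0$ satisfy
\[
\frac1{u_0}\ge\frac{K_+-1}2+\frac{0.00151}{0.6\vartheta}\,,\qquad\frac1{v_0}\ge\frac1{g_0}+\frac{0.00113}{0.4\vartheta}\,.
\]
Lemma \ref{LMtail} and the Cauchy--Schwarz inequality then give
\[
\SC_b-\frac{0.65}{\mu_0}\rho_b^2-g_0Y^2\le b_1^2+\frac{b_2^2}4-u_0\Big(b_1+\frac{b_2}2\Big)^2-v_0\Big(\frac\pi2b_1-\frac43b_2\Big)^2\,.
\]
The coefficient of $b_2^2$ on the right is negative. Maximising over $b_2$ bounds the right-hand side by $w_0b_1^2\le0.357w_0=:e_3$. Adding the three estimates proves \eqref{EQclaim}.

Multiply \eqref{EQclaim} by $\mu$ and use $\SC_a+\SC_b\ge0$. This gives
\[
\Lambda a_1\le C\mu+\mathcal H+g(\chi^2+Y^2)\,,
\]
so \eqref{EQexp} is at least $F_*-C\mu$. On the first three intervals $C\mu\le C\mu_0$. On the last, convexity gives $\mu\le114.4+114.1(K-4.1)$. Comparing with \eqref{EQmargin}, we obtain
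\[
\begin{array}{c|cccc}
K&[2.8,3]&[3,3.7]&[3.7,4.1]&[4.1,4.5]\\\hline
F_*-\bar N(K)\ge&7.9&5.6&6.6&15.2+35(K-4.1)\\
C\mu+\epsilon(K)\le&7.0&5.2&6.4&14.1+15(K-4.1)
\end{array}
\]
In each column the upper entry is strictly larger. This proves \eqref{EQmid} and completes the proof of Proposition \ref{PRkey}.

\end{document}
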